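\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\bub}{\mathcal{B}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the diameter bounds for\\ high-dimensional uniform spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michaeli, Nachmias and Shalev proved that the uniform spanning tree of a balanced, mixing and escaping graph on $n$ vertices typically has diameter of order $\sqrt n$. We give a short proof whose only input about spanning trees is the Aldous--Broder algorithm. The proof does not need the mixing assumption, and it gives a stretched exponential upper tail for the rescaled diameter.
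\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on $n\ge2$ vertices. Its \defn{uniform spanning tree} $\UST(G)$ is a sample from the uniform measure on the spanning trees of $G$. We are interested in the \defn{diameter} of this tree, which is the number of edges in its longest path.

On the complete graph the diameter is of order $\sqrt n$, see Szekeres~\cite{Sze83}. For regular expanders Aldous~\cite{Ald90} obtained this order up to logarithmic factors, and Chung, Horn and Lu~\cite{CHL12} removed the logarithm from the lower bound. Peres and Revelle~\cite{PR04} found the scaling limit of the distances between finitely many random vertices on high-dimensional transitive graphs. The order of the diameter was settled by Michaeli, Nachmias and Shalev~\cite{MNS21}. They showed that it is $\sqrt n$ under three assumptions on $G$, which hold for regular expanders, for the hypercube and for tori of dimension at least five.

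Their method has since been applied to dense graphs~\cite{AlNS22} and to weighted graphs~\cite{MSS23}, and it underlies the Gromov--Hausdorff--Prokhorov scaling limit of Archer, Nachmias and Shalev~\cite{ArNS24}. Recently Cai~\cite{Cai26} showed by other means that on every transitive graph the expected tree distance between two independent uniform vertices is at least $\sqrt n-1$. For the upper bound on the diameter we know of no proof that is independent of~\cite{MNS21}.

That proof has two stages. The first shows that the tree path between two random vertices is short and has large capacity. It uses Wilson's algorithm, an analysis of cut points and a stochastic comparison with an auxiliary network. The second bounds the heights of the trees attached to this path. It uses Hutchcroft's interlacement construction~\cite{Hut18,Hut20}, negative association, conductance estimates and a recursive inequality. Our proof replaces both stages. We build the whole tree from one random walk and bound the height that it gains each time the length of the walk doubles. The two estimates needed for this concern only the set of vertices that a random walk visits.

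\subsection{Statement of the result}

The \defn{lazy random walk} on $G=(V,E)$ holds with probability $1/2$ and otherwise crosses a uniformly chosen incident edge. Write $\p^s(x,y)$ for its $s$-step transition probabilities and $\pi(x)=\deg(x)/(2|E|)$ for its stationary distribution. The \defn{uniform mixing time} and the \defn{bubble sum} are
\[
 \tmix=\min\Big\{s\ge0:\ \max_{x,y\in V}\Big|\frac{\p^s(x,y)}{\pi(y)}-1\Big|\le\frac12\Big\},
 \qquad
 \bub(G)=\sum_{s=0}^{\tmix}(s+1)\max_{x\in V}\p^s(x,x).
\]
The assumptions of~\cite{MNS21}, with positive parameters $D,\alpha,\theta$, are as follows.
\begin{description}
 \item[(bal)] The maximum degree is at most $D$ times the minimum degree.
 \item[(mix)] $\tmix\le n^{1/2-\alpha}$.
 \item[(esc)] $\bub(G)\le\theta$.
\end{description}
The next theorem is \cite[Theorem 1.1]{MNS21} with the hypothesis (mix) removed.

\begin{theorem}\label{thm:main}
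Given $D,\theta,\eps>0$, there is $K=K(D,\theta,\eps)$ such that every connected graph $G$ on $n\ge2$ vertices satisfying \textup{(bal)} and \textup{(esc)} has
\[
 \pr\big(K^{-1}\sqrt n\le\diam(\UST(G))\le K\sqrt n\big)\ge1-\eps.
\]
\end{theorem}

It follows from the two tail bounds in Theorems~\ref{thm:lb} and~\ref{thm:ub}, which also show that the expected diameter is of order $\sqrt n$.

\subsection{Preliminaries}

From now on $G$ satisfies (bal) and (esc). The letters $c$ and $C$ denote positive constants that depend only on $D$ and $\theta$ and may change from one occurrence to the next. We let $X$ be a lazy random walk, started from $\pi$ under $\pr$ and from the vertex $u$ under $\pr_u$. We write $X[a,b]=(X_a,\dots,X_b)$, and $\tau_A=\min\{s\ge0:X_s\in A\}$ for $A\subseteq V$, with $\tau_v=\tau_{\{v\}}$.

\subsubsection*{The Aldous--Broder algorithm}

The \defn{first-entrance tree} of a walk is a tree on the vertices that the walk visits. Its root is the starting vertex. The parent of any other vertex $v$ is the position of the walk one step before its first visit to $v$. The \defn{branch} of $v$ is the tree path from $v$ to the root.

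\begin{theorem}[Aldous~\cite{Ald90}, Broder~\cite{Bro89}]\label{thm:AB}
On a finite connected graph, and for any starting vertex, the first-entrance tree of an infinite lazy random walk, with its root forgotten, is a uniform spanning tree.
\end{theorem}

We may therefore take $\UST(G)$ to be the first-entrance tree $T$ of the stationary walk $X$. Note that $\tau_v$ strictly decreases as $v$ moves along a branch of $T$ towards the root.

\subsubsection*{The Green function and hitting times}

By (bal) we have $\pi(y)\le D\pi(x)$ for all $x,y$, and so $1/(Dn)\le\pi(y)\le D/n$. For $s\ge\tmix$ the probability $\p^s(x,y)$ is an average of the numbers $\p^{\tmix}(w,y)$, $w\in V$. Hence
\begin{equation}\label{eq:mix}
 \frac1{2Dn}\le\p^s(x,y)\le\frac{2D}{n}\qquad\text{for all }s\ge\tmix\text{ and }x,y\in V.
\end{equation}
Our unit of time is the even integer
\[
 N=2\big\lceil\sqrt{2\theta n}\,\big\rceil,
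\]
which satisfies $c\sqrt n\le N\le C\sqrt n$. Put $z=1-1/N$, and define the \defn{Green function} up to time $N$ by
\[
 g(x,y)=\sum_{s=0}^{N-1}\p^s(x,y),\qquad g(x,A)=\sum_{y\in A}g(x,y).
\]

\begin{claim}\label{cl:green}
We have $\tmix\le N/2$, and for every $x\in V$,
\begin{align}
 \sum_{s\ge0}(s+1)z^s\p^s(x,x)&\le C,\label{eq:bubble}\\
 \sum_{y\in V}g(x,y)^2&\le C.\label{eq:l2}
\end{align}
\end{claim}

\begin{proof}
The eigenvalues of the lazy walk are nonnegative and one of them is $1$, so $\sum_x\p^s(x,x)\ge1$ for all $s$. Thus $\theta\ge\sum_{s=0}^{\tmix}(s+1)/n\ge\tmix^2/(2n)$, which is the first assertion. By (esc) and~\eqref{eq:mix}, the sum in~\eqref{eq:bubble} is at most
\[
 \theta+\frac{2D}{n}\sum_{s\ge0}(s+1)z^s=\theta+\frac{2DN^2}{n}\le C.
\]
Finally, reversibility gives $g(x,y)\le Dg(y,x)$, and therefore
\[
 \sum_y g(x,y)^2\le D\sum_y g(x,y)g(y,x)\le D\sum_{s=0}^{2N}(s+1)\p^s(x,x).
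\]
Since $z^s\ge1/16$ for $s\le2N$, the bound~\eqref{eq:l2} follows from~\eqref{eq:bubble}.
\end{proof}

We also need the standard fact that a set on which the Green function is small on average is easy to hit.

\begin{claim}\label{cl:hit}
Let $A\subseteq V$ be nonempty, and suppose that $g(x,A)\le b|A|$ for all $x\in A$. Then for every $u\in V$ and every integer $m\ge1$,
\[
 \pr_u(\tau_A\ge mN)\le\exp\Big(-\frac{cm}{bN}\Big).
\]
\end{claim}

\begin{proof}
Summing~\eqref{eq:mix} over $N/2\le s<N$ gives $g(u,y)\ge N/(4Dn)\ge c/N$ for all $y$. Together with the strong Markov property at $\tau_A$, this yields
\[
 \frac{c|A|}{N}\le g(u,A)\le\pr_u(\tau_A<N)\max_{x\in A}g(x,A)\le\pr_u(\tau_A<N)\,b|A|.
\]
So $\pr_u(\tau_A<N)\ge c/(bN)$ for every $u$. Now apply the Markov property at the multiples of~$N$.
\end{proof}

\subsection{The mixing assumption}

By Claim~\ref{cl:green}, (esc) already forces $\tmix=O(\sqrt n)$, and this is all the mixing that we use. It was left open in \cite[Section 1.4]{MNS21} whether (bal) and (esc) can hold without (mix). The following example, which is not needed for the proof, shows that they can.

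For $m\ge2$, join two cliques of size $m^2$ by an $m$-regular bipartite graph. The resulting graph has $n=2m^2$ vertices and is regular of degree $d=m^2+m-1$. On functions that are constant on each clique the lazy walk has eigenvalues $1$ and $1-m/d$. Its other eigenvalues are at most $1/2+(m-1)/(2d)\le3/4$. Hence $\tmix$ is of order $m$, and for any fixed $\alpha>0$ the assumption (mix) fails when $m$ is large. On the other hand $\p^s(x,x)\le2^{-s}+1/d$, so the bubble sum stays bounded. (These graphs are dense, so the order of the diameter of their $\UST$ is also given by~\cite{AlNS22}.)

\subsection{Proof outline}

For the lower bound, in Section~\ref{sec:lb}, we stop the walk at a geometric time with mean about $N$. The stopped walk consists of a branch of $T$ with one closed walk inserted at each vertex. Given the branch, these closed walks have bounded mean length, so the branch is unlikely to be much shorter than $N$. This bound on the closed walks is a known estimate for loop-erased walks, see Hutchcroft~\cite{Hut20}, \cite[Claim 3.2]{MNS21} and, for geometric times, \cite[Claim 2.2]{ArNS24}. We reprove it and observe that it gives the lower bound directly.

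For the upper bound, in Section~\ref{sec:ub}, consider the part of a branch of $T$ that is discovered during $(t,2t]$. It is a path in the first-entrance tree of $X[t,2t]$, and it is avoided by $X[0,t]$. Read backwards, $X[0,t]$ is a fresh random walk from $X_t$. We show that once a few ``crowded'' vertices are discarded from the range of $X[t,2t]$, \emph{any} set of about $N(N/t)^{1/4}$ remaining vertices is very likely to be hit by this walk. In particular we need no information about the law of a branch. The window $(t,2t]$ thus adds at most about $N(N/t)^{1/4}$ to the height, and these contributions are summable over $t=N,2N,4N,\dots$.

The idea of letting an earlier part of the walk cut the long branches of a later first-entrance tree goes back to Aldous' $\sqrt n\log n$ bound~\cite{Ald90}, see also~\cite{CHL12}. Summing over geometrically growing windows is modelled on his proof that the continuum random tree is compact~\cite{Ald91}. What we add is the removal of crowded vertices, which makes these ideas work under (esc) with no logarithmic loss. To count the crowded vertices we use the classical moment argument of Khas'minskii~\cite{Kha59}.

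\section{Lower bound}\label{sec:lb}

In this section we prove the following estimate.

\begin{theorem}\label{thm:lb}
For every $\lambda\ge1$ we have $\pr(\diam(T)\le\sqrt n/\lambda)\le C\lambda^{-1/2}$.
\end{theorem}

Let $\zeta$ be independent of $X$, with $\pr(\zeta=s)=z^s/N$ for $s=0,1,\dots$. Let $\gamma$ be the path in $T$ from $X_0$ to $X_\zeta$. We write $|\omega|$ for the number of steps of a walk or path $\omega$.

\begin{claim}\label{cl:loops}
We have $\E[\zeta+1\mid\gamma]\le C(|\gamma|+1)$.
\end{claim}

\begin{proof}
Fix a simple path $(v_0,\dots,v_d)$ in $G$. Let $\Omega_i$ be the set of walks from $v_i$ to itself that avoid $v_{i+1},\dots,v_d$. Lazy steps are allowed, and so is the walk with no steps.

Suppose that $\gamma=(v_0,\dots,v_d)$. Then the first visit to each $v_i$, $i\ge1$, is made from $v_{i-1}$. Deleting these $d$ steps splits $X[0,\zeta]$ into pieces $\omega_0,\dots,\omega_d$ with $\omega_i\in\Omega_i$. Conversely, take any $\omega_i\in\Omega_i$ and join them in order by the steps $(v_{i-1},v_i)$. The resulting walk first visits $v_i$ at the start of $\omega_i$, so it gives back the same path and the same pieces. The probability that $X[0,\zeta]$ equals this walk is
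\[
 \frac{\pi(v_0)}{N}\prod_{i=1}^d z\,\p^1(v_{i-1},v_i)\cdot\prod_{i=0}^d w(\omega_i),
\]
where $w(\omega)$ is the product of $z\,\p^1(x,y)$ over the steps $(x,y)$ of $\omega$.

Hence, given $\gamma=(v_0,\dots,v_d)$, the law of the $i$th piece is proportional to $w$ on $\Omega_i$. The normalizing constant is at least $1$, because the walk with no steps has weight $1$. By~\eqref{eq:bubble},
\[
 \E\big[|\omega_i|+1\mid\gamma\big]\le\sum_{\omega\in\Omega_i}(|\omega|+1)w(\omega)\le\sum_{s\ge0}(s+1)z^s\p^s(v_i,v_i)\le C.
\]
The claim follows because $\zeta+1=\sum_{i=0}^d(|\omega_i|+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Put $L=\sqrt n/\lambda$. Since $\diam(T)\ge1$, we may assume that $L\ge1$. For any $r>0$, Claim~\ref{cl:loops} and Markov's inequality given $\gamma$ show that
\[
 \pr(\diam(T)\le L)\le\pr(\zeta+1\le r)+\pr(|\gamma|\le L,\ \zeta+1>r)\le\frac rN+\frac{CL}{r}.
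\]
With $r=\sqrt{LN}$ the right-hand side is at most $C\sqrt{L/N}\le C\lambda^{-1/2}$.
\end{proof}

\section{Upper bound}\label{sec:ub}

We now turn to the upper tail.

\begin{theorem}\label{thm:ub}
For every $\lambda\ge1$ we have $\pr(\diam(T)>\lambda\sqrt n)\le C\exp(-c\lambda^{1/4})$.
\end{theorem}

In the next two subsections we fix a positive multiple $t$ of $N$, and define real numbers $k\ge1$ and $\eta>0$ by
\[
 t=k^4N,\qquad \eta=k^3/N.
\]
The constants $c$ and $C$ do not depend on $t$.

\subsection{Crowded vertices}

Let $R$ be the set of vertices visited by $X[t,2t]$. We separate out the large values of the Green function by setting
\[
 f_x(y)=g(x,y)\ind_{\{g(x,y)>\eta\}}.
\]
A vertex $x\in R$ is \defn{crowded} if $\sum_{y\in R}f_x(y)>k^2$, and is \defn{good} otherwise.

\begin{claim}\label{cl:crowded}
For every integer $i\in[t,2t]$ we have $\pr(X_i\text{ is crowded})\le4e^{-ck}$.
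\end{claim}

\begin{proof}
Fix $x\in V$ and let $Z=\sum_{j=0}^t f_x(X_j)$ and $a=\max_u\E_uZ$. For $j<N$ we use $f_x(y)\le g(x,y)$. For $j\ge N$ we use $f_x(y)\le g(x,y)^2/\eta$ and~\eqref{eq:mix}. This gives
\[
 \E_uZ\le\sum_y g(u,y)g(x,y)+\frac{2Dt}{n\eta}\sum_y g(x,y)^2 .
\]
Both sums are at most $C$, by~\eqref{eq:l2} and the Cauchy--Schwarz inequality, and $t/(n\eta)=kN^2/n$. Hence $a\le C_1k$ for some $C_1=C_1(D,\theta)$.

For every integer $m\ge1$,
\[
 \E_xZ^m\le m!\sum_{0\le j_1\le\dots\le j_m\le t}\E_x\big[f_x(X_{j_1})\cdots f_x(X_{j_m})\big]\le m!\,a^m.
\]
For the last inequality, sum over $j_m$, then over $j_{m-1}$, and so on. By the Markov property each summation contributes a factor of at most $a$. It follows that $\E_x\exp(Z/(2C_1k))\le2$, and so
\begin{equation}\label{eq:Z}
 \pr_x(Z>k^2/2)\le2e^{-k/(4C_1)}.
\end{equation}

Now $[t,2t]\subseteq[i-t,i+t]$. So if $X_i=x$ and $x$ is crowded, then one of the sums
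\[
 \sum_{j=0}^t f_x(X_{i+j}),\qquad \sum_{j=0}^t f_x(X_{i-j})
\]
exceeds $k^2/2$. Since $X$ is stationary and reversible, given $X_i=x$ each of them has the law of $Z$ under $\pr_x$. The claim follows from~\eqref{eq:Z} by averaging over $x$.
\end{proof}

\subsection{The height gained in one window}

Let $h_t$ be the largest number of vertices $v$ with $t<\tau_v\le2t$ that lie on a single branch of $T$.

\begin{lemma}\label{lem:window}
There is a random variable $Y_t\ge0$ such that
\[
 h_t\le N/k+Y_t\qquad\text{and}\qquad \E Y_t\le CNe^{-ck}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\lceil N/k\rceil$, and let $T'$ be the first-entrance tree of $X[t,2t]$. For each good vertex $v$ whose branch in $T'$ contains at least $\ell$ good vertices, let $A_v$ consist of the first $\ell$ of them, starting with $v$ itself. Say that $v$ is \defn{missed} if $A_v$ is defined and $X[0,t]$ does not visit $A_v$. Let $Y_t$ be the number of vertices of $R$ that are crowded or missed.

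Fix a branch of $T$, and let $\Gamma$ be the sequence of its vertices $v$ with $t<\tau_v\le2t$, ordered towards the root. They are consecutive on the branch, since $\tau_v$ decreases along it. None of them is visited by $X[0,t]$, so each has the same parent in $T'$ as in $T$. Therefore every good vertex $v$ of $\Gamma$, except for the last $\ell-1$ good ones, has $A_v\subseteq\Gamma$ and is missed. This proves that
\[
 h_t\le\ell-1+Y_t\le N/k+Y_t.
\]

To count the missed vertices, condition on $X[t,2t]$. This determines $T'$, the good vertices and the sets $A_v$. By the Markov property, stationarity and reversibility, $(X_t,X_{t-1},\dots,X_0)$ is conditionally a lazy random walk started from $X_t$. Every $x\in A_v$ is good, and $\eta\ell\ge k^2$, so
\[
 g(x,A_v)\le\eta\ell+\sum_{y\in R}f_x(y)\le\eta\ell+k^2\le2\eta|A_v|.
\]
Claim~\ref{cl:hit}, with $b=2\eta=2k^3/N$ and $m=t/N=k^4$, now shows that $v$ is missed with conditional probability at most $e^{-ck}$. As $|R|\le t+1$, the expected number of missed vertices is at most $(t+1)e^{-ck}$. By Claim~\ref{cl:crowded}, the expected number of crowded vertices is at most $4(t+1)e^{-ck}$. Thus $\E Y_t\le10k^4Ne^{-ck}$, and the factor $k^4$ is absorbed by changing the constants.
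\end{proof}

\subsection{Summing over the windows}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $J\ge0$ be an integer. Apart from the root, at most $2^JN$ vertices $v$ have $\tau_v\le2^JN$. Every vertex with $\tau_v>2^JN$ is discovered in a window $(t,2t]$ with $t=2^jN$ and $j\ge J$, and for this window $k=2^{j/4}$. Since $\sum_{j\ge0}2^{-j/4}<7$, Lemma~\ref{lem:window} shows that every branch of $T$ has length at most
\[
 2^JN+\sum_{j\ge J}h_{2^jN}\le(2^J+7)N+\sum_{j\ge J}Y_{2^jN}.
\]
The diameter is at most twice this quantity, and $2(2^J+8)\le18\cdot2^J$. By Markov's inequality,
\[
 \pr\big(\diam(T)>18\cdot2^JN\big)\le\pr\Big(\sum_{j\ge J}Y_{2^jN}>N\Big)
 \le C\sum_{j\ge J}\exp(-c2^{j/4})\le C\exp(-c2^{J/4}).
\]
If $\lambda\sqrt n\ge18N$, take the largest $J$ with $18\cdot2^JN\le\lambda\sqrt n$. Then $2^J\ge c\lambda$, and the required bound follows. Otherwise $\lambda<18N/\sqrt n$ is bounded in terms of $\theta$, and the bound holds after increasing $C$.
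\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:AB}, $T$ has the law of $\UST(G)$. Apply Theorems~\ref{thm:lb} and~\ref{thm:ub} with $\lambda=K$, where $K=K(D,\theta,\eps)$ is large enough that both bounds are at most $\eps/2$.
\end{proof}

\end{document}
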